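\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Track}{\textsf{Track}}
\newcommand{\Augment}{\textsf{Augment}}

\title{Dispersion in the Plane Below Factor Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the max-min $k$-dispersion problem, one is given a set $P$ of $n$ points and must choose $k$ of them so that the closest chosen pair is as far apart as possible. A greedy $2$-approximation has been known since the early 1990s. It is optimal for general metrics unless $\mathsf{P=NP}$, and it has remained the best known guarantee even in the Euclidean plane. We show that the plane is strictly easier: there is an absolute constant $\eps>0$ and a deterministic polynomial time algorithm which returns exactly $k$ points and has approximation ratio $2/(1+\eps)$. The starting point is a packing argument used for clustering disks, by which no point can be close to three points of an optimal solution. This gives every solution that is too small an augmenting tree, and we show how to follow such a tree without knowing the optimum. We also include a short proof that no ratio below $\sqrt3$ is possible unless $\mathsf{P=NP}$.
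\end{abstract}

\section{Introduction}

In the max-min $k$-dispersion problem, also called $p$-dispersion or remote-edge diversity maximization, the input is a set $P$ of $n$ points in a metric space and an integer $k$. The goal is to select $k$ points of $P$ so as to maximize their minimum pairwise distance. It is the packing counterpart of $k$-center clustering, and the same algorithm applies to both. Repeatedly selecting the point furthest from those already chosen, as in Gonzalez~\cite{gon85}, gives a $2$-approximation~\cite{tam91,rrt94}. In general metrics no smaller factor is possible unless $\mathsf{P=NP}$~\cite{rrt94}.

In this paper we consider points in the Euclidean plane, where the problem is still $\mathsf{NP}$-hard~\cite{wk88}. The general lower bound does not apply there, but to the best of our knowledge the factor $2$ has never been improved (see for example the account in~\cite{sb22}). The difficulty is that $k$ is a hard constraint. Standard techniques find $(1-\eta)k$ points with optimal spacing, for any fixed $\eta>0$, but they say nothing about where the last few points can go.

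\paragraph*{Related Work}
Akagi \emph{et al.}~\cite{aka18} solve the planar problem exactly in $n^{O(\sqrt k)}$ time. Better guarantees in polynomial time are known for restricted inputs, such as points on a line~\cite{wk88}, points in convex position~\cite{sb22}, and uniformly random points~\cite{cd25}. Addanki \emph{et al.}~\cite{ammm22} give a $(1+\eta)$-approximation in constant dimension, which either takes time exponential in $k$ or returns only $(1-\eta)k$ points. Recent work on versions with group quotas~\cite{mns26,mtw26} concerns general metrics, where the factor $2$ cannot be beaten.

For a fixed target distance, the planar problem asks for an independent set in a unit disk graph. The \emph{size} of such a set can be approximated arbitrarily well by the shifting technique of Hochbaum and Maass~\cite{hm85}, or by local search, analyzed with planar separators by Chan and Har-Peled~\cite{ch12} (see also Mustafa and Ray~\cite{mr10}). We use both techniques, although neither reaches $k$ points on its own.

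Our main idea comes from covering problems. To cluster disjoint disks, Huang, Klimenko, and Raichel~\cite{hkr21} observe that no point is within distance $2/\sqrt3-1$ of three disjoint unit disks. A center therefore serves at most two large disks, so it acts as an edge of a graph, and the problem becomes edge cover. Nagarajan, Schieber, and Shachnai~\cite{nss20} had earlier used the same kind of argument to beat the metric bound of $3$ for Euclidean $k$-supplier. Finally, our augmenting trees are in the spirit of the augmenting paths of Minty~\cite{min80} and Sbihi~\cite{sbi80} for independent sets in claw-free graphs. Our graphs may contain claws, so their algorithms do not apply.

\paragraph*{Our Contribution}
Our main result, Theorem~\ref{thm:main}, is a deterministic polynomial time algorithm for planar $k$-dispersion whose approximation ratio is a constant smaller than $2$. The improvement is extremely small and the degree of the polynomial is large, so the result is about the approximability of the problem and is not meant for practical use. For context, in Section~\ref{sec:hard} we show that the ratio cannot be brought below $\sqrt3$. That reduction follows the chain constructions of~\cite{fg88,hkr21}.

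To describe the algorithm, scale so that an optimal solution $O$ has spacing $2$. We maintain a set $I$ with spacing more than $1+\eps$. The unit disks around the points of $O$ have disjoint interiors, so by the packing argument of~\cite{hkr21} each point of $I$ is close to at most two of them. Thus $I$ forms the edges of a graph on $O$. If $|I|<|O|$, this graph has a tree component, and exchanging its edges for its vertices enlarges $I$. In contrast to~\cite{hkr21}, the vertices of the graph are unknown, and the tree can be far too large to guess.

In Section~\ref{sec:track} we guess only the root. An edge lies almost at the midpoint of its endpoints, so the other vertices can be located by successive reflections. The errors of these reflections accumulate, but we show that they can keep growing only along edges with a special local configuration, which we call \emph{forked}. We stop the growth by deleting the forked points near the lines of a coarse grid. This may delete points of $O$. However, in Section~\ref{sec:approx} we show that any forked point of $O$ can be traded for \emph{two} points, and that such trades more than pay for the deletions.

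\section{Preliminaries}

We write $\|x-y\|$ for Euclidean distance and $B(x,r)$ for the closed disk of radius $r$ about $x$. The \emph{spacing} of a finite set is the minimum distance between two of its points, and $\diam U$ is the diameter of $U$.

\begin{problem}[Planar Dispersion]\label{prob:main}
Given a set $P$ of $n$ points in the plane and an integer $2\le k\le n$, find a set of $k$ points of $P$ with maximum spacing.
\end{problem}

Let $d_{opt}$ denote the optimal spacing. An \emph{$\alpha$-approximation} is a polynomial time algorithm which returns $k$ points of $P$ with spacing at least $d_{opt}/\alpha$.

We need three elementary facts. The first follows by comparing areas.

\begin{observation}\label{obs:area}
A disk of radius $R$ contains at most $(1+2R/d)^2$ points of a set with spacing at least $d$.
\end{observation}

The second is the packing lemma of~\cite{hkr21}, stated for the centers of the disks and with $1.1$ in place of $2/\sqrt3$.

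\begin{lemma}\label{lem:two}
If $O$ has spacing at least $2$, then any point $x$ is within distance $1.1$ of at most two points of $O$.
\end{lemma}
\begin{proof}
Among three such points, two make an angle of at most $2\pi/3$ at $x$. By the law of cosines their distance is at most $1.1\sqrt3<2$.
\end{proof}

The third says that a point close to two distant points is close to their midpoint.

\begin{lemma}\label{lem:mid}
If $\|u-w\|\ge2$ and $u,w\in B(x,\rho)$, then $\|x-(u+w)/2\|\le\sqrt{\rho^2-1}$.
\end{lemma}
\begin{proof}
We have $\|x-(u+w)/2\|^2=\frac12\|x-u\|^2+\frac12\|x-w\|^2-\frac14\|u-w\|^2\le\rho^2-1$.
\end{proof}

We also use the following form of the planar separator theorem.

\begin{theorem}[\cite{lt80}]\label{thm:sep}
For every $q\ge1$, every planar graph with $N$ vertices has a set of $O(N/\sqrt q)$ vertices whose removal leaves components with at most $q$ vertices each.
\end{theorem}

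\section{Approximation Hardness}\label{sec:hard}

In this section we show that Problem~\ref{prob:main} has no approximation scheme. The later sections do not depend on this. We reduce from independent set in planar graphs of maximum degree three, which is $\mathsf{NP}$-complete~\cite{gj77}.

\begin{theorem}\label{thm:hard}
Unless $\mathsf{P=NP}$, Problem~\ref{prob:main} has no $\alpha$-approximation for any constant $\alpha<\sqrt3$.
\end{theorem}
\begin{proof}
Fix a small $\eta>0$, and let $G$ be a planar graph of maximum degree three. Compute an orthogonal drawing of $G$ on a grid of polynomial size~\cite{tt89}. Round each bend by a small circular arc. Redraw a small disk around each vertex so that the incident edges stay smooth and disjoint, and start with straight pieces at angles of $2\pi/3$.

The drawing is made of finitely many local patterns. Hence, after scaling by a constant depending on $\eta$, every edge has length at least $2/\eta$, and any two points of the drawing within distance $2$ satisfy one of the following:
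\begin{itemize}
\item they lie on one edge, and their distance is at least $1-\eta$ times their distance along it;
\item they lie on the straight pieces of two edges at a common vertex.
\end{itemize}

Divide each edge $e$ into an odd number $2m_e+1$ of arcs of equal length in $[1-\eta,1]$, and let $P$ be the set of vertices and division points. This defines a subdivision $G'$ of $G$ with vertex set $P$. Subdividing an edge twice raises the independence number by exactly one. So $G$ has an independent set of size $h$ if and only if $G'$ has one of size $k=h+\sum_e m_e$.

Points joined in $G'$ are within distance $1$. For small $\eta$, all other pairs are at distance at least $\sqrt3(1-\eta)$, by the two cases above. Move each point by at most $\eta$ to make its coordinates rational. Then $d_{opt}\ge\sqrt3(1-\eta)-2\eta$ if $G$ has an independent set of size $h$, and $d_{opt}\le1+2\eta$ otherwise. The ratio of these bounds tends to $\sqrt3$ as $\eta\to0$.
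\end{proof}

\section{Following an Augmenting Tree}\label{sec:track}

In this section we give a procedure which enlarges a solution whenever it is too sparse near some part of the optimum. Here and in Section~\ref{sec:approx}, $O\subseteq P$ is a set of $k$ points with spacing at least $2$. It is used only in the analysis.

\subsection{Forked Points and Margins}

We fix the constants
\[
L=60000,\qquad M=4L^2+10,\qquad t_i=100\cdot 2000^{-2^{M-i}}\quad(0\le i\le M),\qquad \eps=(t_0/4)^2 .
\]
They satisfy $t_{i+1}=10\sqrt{t_i}$ and $\eps<t_0<t_1<\dots<t_M=1/20$.

Two points are \emph{adjacent} if their distance is at most $1+\eps$, and \emph{near} if it is at most $1.1$. In particular every point is adjacent to itself, and adjacent points are near. A set is \emph{separated} if no two distinct points of it are adjacent. Our goal is a separated set of $k$ points.

\begin{definition}
A point $p\in P$ is \emph{forked} if there are points $u,u',w,w'\in P$, all adjacent to $p$, such that $\|u-u'\|$ and $\|w-w'\|$ both lie in $[t_0,1/2]$, and neither $u$ nor $u'$ is adjacent to $w$ or $w'$.
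\end{definition}

For a \emph{shift} $a\in\{0,\dots,L-1\}$, consider the grid formed by the lines $x=a+iL$ and $y=a+iL$, for $i\in\mathbb Z$. Its \emph{margin} is the set of points within distance $20$ of a grid line. Let $P_a$ be obtained from $P$ by deleting the forked points in the margin, and let $O_a=O\cap P_a$. Being forked always refers to the original set $P$.

The algorithm maintains a separated set $I\subseteq P_a$, whose points we call \emph{tokens}. For $Q\subseteq O_a$, let $I[Q]$ be the set of tokens near at least one point of $Q$. For a point set $V$, define
\[
I\oplus V=V\cup\{j\in I \mid j\text{ is not adjacent to any point of }V\}.
\]
If $V$ is separated then so is $I\oplus V$.

\subsection{The Tracking Procedure}

The procedure works with small sets $U\subseteq P_a$, each of which is meant to contain one point of $O$. For such a set and a token $j$, let
\[
U_j=\{u\in P_a \mid u\text{ is adjacent to }j\text{, and }\|u-w\|\ge2\text{ for some }w\in U\}.
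\]
These are the candidates for the point of $O$ on the other side of $j$.

\begin{lemma}\label{lem:grow}
Let $i<M$. If $\diam U\le t_i$ and $j$ is adjacent to some point of $U$, then $\diam U_j\le t_{i+1}$.
\end{lemma}
\begin{proof}
Write $t=t_i$. Let $u\in U_j$, and let $w\in U$ satisfy $\|u-w\|\ge2$. Both points are within distance $1+\eps+t\le1+2t$ of $j$. By Lemma~\ref{lem:mid},
\[
\|u-(2j-w)\|=2\,\|j-(u+w)/2\|\le 2\sqrt{4t+4t^2}\le4.5\sqrt t .
\]
Thus every point of $U_j$ is within $4.5\sqrt t$ of the reflection of $U$ through $j$. That reflection has diameter at most $t$, so $\diam U_j\le t+9\sqrt t\le10\sqrt t$.
\end{proof}

The recursive procedure $\Track(U,j_0)$ takes a set $U\subseteq P_a$ and a token $j_0$, which is absent in the initial call. It does not modify $I$.
\begin{enumerate}
\item If $U$ is empty or $\diam U>1/20$, then fail.
\item For each token $j\ne j_0$ adjacent to some point of $U$, call $\Track(U_j,j)$.
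\item Look for a point $v\in U$ such that the call succeeded for every token $j\ne j_0$ adjacent to $v$. If there is none, then fail. Otherwise choose any such $v$, and return it together with the points returned by the calls for these tokens.
\end{enumerate}
For $p\in P_a$, the operation $\Augment(I,p)$ runs $\Track$ on the set $\{p\}$, and gives up if more than $n$ calls are made in total. If a separated set $V$ is returned then it outputs $I\oplus V$, and otherwise it fails. This takes polynomial time.

\begin{lemma}\label{lem:augment}
Let $I\subseteq P_a$ be separated, and let $Q\subseteq O_a$ satisfy $|I[Q]|<|Q|$. Then there is a point $p\in Q$ for which $\Augment(I,p)$ outputs a separated subset of $P_a$ of size $|I|+1$. This subset contains $I\setminus I[Q]$.
\end{lemma}
\begin{proof}
We first construct a tree on a subset of $Q$. We then show that any set returned from its root is as claimed, and finally that some set is returned.

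\medskip\noindent\emph{The tree.}
Initially all points of $Q$ are unprocessed and all tokens of $I[Q]$ are unassigned. Repeat the following while possible. Take an unprocessed point $o$ which is near exactly one unassigned token $j$, and is moreover adjacent to $j$. Assign $j$ to $o$, and mark $o$ as processed.

At the end there are still fewer unassigned tokens than unprocessed points. By Lemma~\ref{lem:two}, each token is near at most two points of $O$. So some unprocessed point $p$ is near at most one unassigned token. Such a token is not adjacent to $p$, since the process has stopped. Hence all tokens adjacent to $p$ are assigned.

Define the \emph{child tokens} of $p$ to be the tokens adjacent to $p$. For a processed point $o$, define its child tokens to be the tokens near $o$, other than the one assigned to $o$. These were all assigned before $o$ was processed. If $j$ is a child token of $o$, call the point $o_j$ to which $j$ is assigned a \emph{child} of $o$. Children are processed before their parents. A point has at most one parent, since its token is near at most one other point of $O$. So the descendants of $p$ form a tree $T$ rooted at $p$, in which a parent and a child are within distance $2.2$.

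\medskip\noindent\emph{Any returned set is correct.}
We claim that each call $\Track(U,j_0)$ made by $\Augment(I,p)$ corresponds to a distinct node $o$ of $T$, where $o\in U$ and, except at the root, $j_0$ is the token assigned to $o$.

This holds for the initial call. Suppose it holds for a call which passes Step~1, and let $j\ne j_0$ be a token adjacent to a point of $U$. If $o=p$ then $j$ is adjacent to $p$. Otherwise $\|j-o\|\le1+\eps+1/20\le1.1$. In both cases $j$ is a child token of $o$. The point $o_j\in P_a$ is adjacent to $j$, and $\|o_j-o\|\ge2$. So $o_j\in U_j$, which proves the claim. In particular at most $n$ calls are made.

Now suppose the initial call returns a set $V$. Its points are within $1/20$ of distinct points of $Q$, so $V$ is separated. The calls contributing to $V$ form a subtree of $T$ with $|V|$ nodes. The tokens adjacent to $V$ are exactly the $|V|-1$ tokens assigned to the non-root nodes of this subtree, and they belong to $I[Q]$. Hence $I\oplus V$ has size $|I|+1$ and contains $I\setminus I[Q]$.

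\medskip\noindent\emph{A set is returned.}
Let the \emph{rank} of a node $o$ be the largest height of a complete binary subtree of $T$ rooted at $o$. A complete binary subtree of height $9$ would have $512$ leaves within distance $9\cdot2.2=19.8$ of its root. Observation~\ref{obs:area} allows at most $20.8^2<512$ points of $O$ there. So all ranks are at most $8$.

In a call with set $U$, say a token is \emph{firm} if it is adjacent to every point of $U$. We select some of the calls, from the top down, starting with the initial one. Consider a selected call which passes Step~1, with set $U$ and node $o$. If $o$ has children, let $j^*$ be a child token for which $o_{j^*}$ has maximum rank. If $j^*$ exists and is not firm, choose a point $v\in U$ not adjacent to $j^*$. Otherwise choose any $v\in U$. Then select the calls for the tokens $j\ne j_0$ adjacent to $v$. It suffices to show that every selected call passes Step~1, because then all of them succeed, by induction from the leaves.

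Consider a downward path of selected calls and the distinct tokens along it. If a token $j$ on the path is not firm in its parent call, then $j\neq j^*$ by the choice of $v$. The parent node then has two children of rank at least that of $o_j$, so its own rank is larger than that of $o_j$. Therefore any $9$ consecutive tokens on the path include a firm one.

Call a token on the path \emph{good} if it is firm and lies in the margin. We claim that any $M-1=4L^2+9$ consecutive tokens include a good one. Consecutive tokens are near a common node, so they are within distance $2.2$. A grid cell contains at most $4L^2$ tokens, as a square of side $1/2$ contains at most one. So the first $4L^2+1$ tokens do not all lie in one cell, and one of them is within $1.1$ of a grid line. This token and the next eight are within $1.1+8\cdot2.2<20$ of that line. One of these nine is firm, and hence good.

For a selected call with set $U$, let $\ell$ be the number of tokens on its path from the root which come after the last good token. If there is no good token, count all of them. By the claim, $\ell\le M-2$. We show by induction that $\diam U\le t_{\ell+1}$, which completes the proof.

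The bound is trivial at the root. Suppose it holds for $U$, and consider the selected call for a token $j$. By Lemma~\ref{lem:grow}, $\diam U_j\le t_{\ell+2}\le1/20$. This is the required bound if $j$ is not good.

So let $j$ be good, in which case we need $\diam U_j\le t_1$. All points of $U\cup U_j$ are adjacent to $j$. Both sets have diameter at most $1/20$, and they contain $o$ and $o_j$ respectively. So every point of $U$ is at distance at least $1.9$ from every point of $U_j$. If both diameters were at least $t_0$, then $j$ would be forked. This is impossible, as $j$ lies in the margin and belongs to $P_a$. Thus either $\diam U_j<t_0$, or $\diam U<t_0$ and Lemma~\ref{lem:grow} gives $\diam U_j\le t_1$.
\end{proof}

\section{An Approximation Ratio Below Two}\label{sec:approx}

Applying Lemma~\ref{lem:augment} repeatedly with $Q=O_a$ gives a separated set of $|O_a|$ points. In this section we recover the remaining $k-|O_a|$ points. The source of the gain is the following lemma.

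\begin{lemma}\label{lem:fork}
If $p\in O$ is forked, then there are points $u_p,w_p\in P$ which are adjacent to $p$, but not to each other or to any other point of $O$.
\end{lemma}
\begin{proof}
Let $u,u',w,w'$ be as in the definition of a forked point, and let $\delta=\sqrt{(1+\eps)^2-1}$. Then $\delta\le1.5\sqrt\eps=3t_0/8$.

Suppose that $u$ is adjacent to $o\in O\setminus\{p\}$ and $u'$ is adjacent to $o'\in O\setminus\{p\}$. By Lemma~\ref{lem:mid}, $u$ and $u'$ are within $\delta$ of $(p+o)/2$ and $(p+o')/2$, respectively. If $o=o'$ then $\|u-u'\|\le2\delta<t_0$. If $o\ne o'$ then $\|u-u'\|\ge1-2\delta>1/2$. Both conclusions contradict the definition.

So one of $u,u'$ is adjacent to no point of $O\setminus\{p\}$, and we take it as $u_p$. Choose $w_p$ from $w,w'$ in the same way.
\end{proof}

For a suitable shift, many more forked points of $O$ survive than are deleted.

\begin{lemma}\label{lem:shift}
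There is a shift $a$ and a set $\Sigma\subseteq O_a$ of forked points such that $k-|O_a|\le|\Sigma|/2$. The points of $\Sigma$ are more than $11$ from each other and more than $22$ from every grid line.
\end{lemma}
\begin{proof}
Let $F$ be the set of forked points of $O$. A point is within $22$ of a grid line for at most $90$ of the $L$ shifts. So for some shift $a$, at most $90|F|/L$ points of $F$ are within $22$ of a grid line. These include all points of $O\setminus O_a$.

Among the other points of $F$, of which there are at least $|F|/2$, let $\Sigma$ be a maximal subset with pairwise distances more than $11$. By Observation~\ref{obs:area}, a disk of radius $11$ contains at most $144$ points of $O$. Hence $|F|\le288|\Sigma|$, and $k-|O_a|\le 90\cdot288\,|\Sigma|/L\le|\Sigma|/2$.
\end{proof}

Fix this $a$ and $\Sigma$, and call the points of $\Sigma$ \emph{sites}. For a separated set $I\subseteq P_a$ and $Q\subseteq O_a$, define the \emph{excess} $\ex(Q)=|I[Q]|-|Q|$. Lemma~\ref{lem:augment} applies when some excess is negative. When none is, we split $O_a$ into parts with few sites each. The parts themselves may be arbitrarily large.

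\begin{lemma}\label{lem:parts}
There is an absolute constant $q\geq 1$ such that the following holds. Let $I\subseteq P_a$ be separated, with $|I|<k$ and $\ex(Q)\ge0$ for all $Q\subseteq O_a$. Then there is a radius $R\in[3.5,4]$ and a partition of $O_a$ such that:
\begin{enumerate}
\item[(i)] for each site $\sigma$, the set $W_\sigma=O_a\cap B(\sigma,R)$ lies in a single part;
\item[(ii)] each part contains at most $q$ sites;
\item[(iii)] at most $|\Sigma|/2$ tokens are near two different parts.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be the graph on $O_a$ with an edge for each token that is near two of its points. By Observation~\ref{obs:area}, $H$ has maximum degree at most $10$. It has no parallel edges, since by Lemma~\ref{lem:mid} two tokens near the same pair would be within $2\sqrt{0.21}<1$ of each other.

Draw the edges as segments. They have length at most $2.2$, so none passes through a third vertex. If two of them crossed, they would be the diagonals of a convex quadrilateral whose sides have length at least $2$. Some angle of this quadrilateral is at least $\pi/2$, and the opposite diagonal would have length at least $2\sqrt2>2.2$. So this is a plane drawing.

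For a graph, let $\mu$ denote its number of edges, minus its number of vertices, plus its number of components. A component $K$ of $H$ has at most $|I[K]|$ edges, so $\mu(K)\le\ex(K)+1$. No token is near two components, so the excesses of the components sum to
\[
\ex(O_a)\le|I|-|O_a|<k-|O_a|\le|\Sigma|/2 .
\]
As these excesses are non-negative, any union of $m$ components of $H$ has $\mu\le m+|\Sigma|/2$.

Choose $R\in[3.5,4]$ so that no circle of radius $R$ about a site contains a vertex of $H$ or is tangent to an edge. The disks $B(\sigma,R)$ are disjoint, and no edge meets two of them. Erase the drawing inside each disk, put a single \emph{site vertex} at its center, and join it by radii to the points where edges cross the circle. This gives a plane multigraph $\Gamma$. Each edge of $H$ has become zero, one, or two edges of $\Gamma$. By Observation~\ref{obs:area}, only $O(1)$ vertices and edges of $H$ meet each disk, so $\Gamma$ has maximum degree $O(1)$.

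Let $\Gamma_1$ be the union of the components of $\Gamma$ that contain a site vertex. Removing the site vertices from $\Gamma_1$ leaves a subgraph of the union of the $O(|\Sigma|)$ components of $H$ that meet a disk. This subgraph has $\mu=O(|\Sigma|)$. Restoring a vertex increases $\mu$ by at most its degree, so $\mu(\Gamma_1)=O(|\Sigma|)$.

In $\Gamma_1$, repeatedly delete non-site vertices of degree one and suppress non-site vertices of degree two, allowing loops and parallel edges. This preserves planarity, the degree bound, and $\mu$. In the resulting graph $\Gamma_2$, all non-site vertices have degree at least three. Since $\sum_v(\deg v-2)\le2\mu(\Gamma_2)$, there are at most $2\mu(\Gamma_2)+2|\Sigma|$ of them. So $\Gamma_2$ has $O(|\Sigma|)$ vertices.

Apply Theorem~\ref{thm:sep} to $\Gamma_2$, and cut all edges incident to the separating vertices. This cuts $O(|\Sigma|/\sqrt q)$ edges, which is at most $|\Sigma|/2$ if $q$ is a large enough constant. Each cut edge represents a path in $\Gamma$, and we delete one edge of that path from $\Gamma$. Every component of what remains has at most $q$ site vertices.

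These components define the partition, where the site vertex of $\sigma$ stands for the set $W_\sigma$. Properties (i) and (ii) are immediate. A token near two parts is an edge of $H$ from which an edge of $\Gamma$ was deleted, which gives (iii).
\end{proof}

We can now define the steps of our local search. Let $C=240q$. A \emph{move} is specified by a separated set $X\subseteq P_a$ of at most $C$ points and a sequence of at most $C$ points of $P_a$. It first replaces $I$ by $I\oplus X$, and then applies $\Augment$ with each point of the sequence in turn. The move is \emph{improving} if none of these operations fails and the final set is larger than $I$. Although there are only $n^{O(1)}$ moves, a single move can change any number of tokens.

\begin{lemma}\label{lem:improve}
For the shift $a$ of Lemma~\ref{lem:shift}, every separated set $I\subseteq P_a$ with $|I|<k$ has an improving move.
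\end{lemma}
\begin{proof}
If some subset of $O_a$ has negative excess, then Lemma~\ref{lem:augment} gives an improving move with $X=\emptyset$. Otherwise take the partition of Lemma~\ref{lem:parts}.

Call a token \emph{stray} if it is not near any point of $O_a$. For a part $Q$, let $z(Q)$ be the number of stray tokens within distance $2.2$ of a site in $Q$. A token is within this distance of at most one site. Summing over the parts, and using property (iii) and Lemma~\ref{lem:shift}, we get
\[
\sum_Q\bigl(\ex(Q)+z(Q)\bigr)\le|I|+|\Sigma|/2-|O_a|<k-|O_a|+|\Sigma|/2\le|\Sigma| .
\]
So there is a part $Q$ whose set of sites $S=\Sigma\cap Q$ satisfies
\begin{equation}\label{eq:gain}
|I[Q]|+z(Q)<|Q|+|S| .
\end{equation}

Let $W=\bigcup_{\sigma\in S}W_\sigma$, which is a subset of $Q$. Using the points from Lemma~\ref{lem:fork}, define
\[
X=(W\setminus S)\cup\{u_\sigma,w_\sigma\mid\sigma\in S\}.
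\]
This set is separated, by Lemma~\ref{lem:fork} and because the sites are far apart. The points $u_\sigma,w_\sigma$ are outside the margin, so $X\subseteq P_a$. By Observation~\ref{obs:area}, $|W_\sigma|\le25$, and hence $|X|=|W|+|S|\le26q$.

Let $J$ be the set of tokens which are neither in $I[Q]$ nor counted by $z(Q)$. We claim that no token of $J$ is adjacent to a point of $X$. This is clear for the points of $W\setminus S$. A token adjacent to $u_\sigma$ or $w_\sigma$ is within $2.2$ of $\sigma$. If it is stray, then it is counted by $z(Q)$. Otherwise it is near a point of $O_a$ within $3.3$ of $\sigma$, and that point is in $W_\sigma\subseteq Q$. This proves the claim, so $J$ and $X$ are disjoint subsets of $I\oplus X$.

Let $Q'=Q\setminus W$. No point of $J\cup X$ is near $Q'$. For $J$ this holds by definition, and for $W\setminus S$ it holds because $O$ has spacing at least $2$. For $u_\sigma$ and $w_\sigma$ it holds because $Q'$ is disjoint from $B(\sigma,3.5)$.

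Now consider any separated set $I'$ with $J\cup X\subseteq I'\subseteq P_a$ and $|I'|\le|I|$. By~\eqref{eq:gain},
\[
|I'[Q']|\le|I|-|J|-|X|=|I[Q]|+z(Q)-|W|-|S|<|Q|-|W|=|Q'| .
\]
Thus Lemma~\ref{lem:augment} applies to $I'$ and $Q'$. It increases the size of $I'$ by one and keeps $J\cup X$. Starting from $I\oplus X$, we can therefore keep augmenting until the size exceeds $|I|$.

Each point of $X$ is adjacent to at most $10$ tokens, so $|I\oplus X|\ge|I|-9|X|$. Hence at most $9\cdot26q+1\le C$ augmentations are needed, and together with $X$ they form an improving move.
\end{proof}

This yields a decision procedure for a given target spacing.

\begin{lemma}\label{lem:decider}
There is a polynomial time algorithm which, given an instance of Problem~\ref{prob:main} and a value $d>0$, either returns $k$ points with spacing more than $(1+\eps)d/2$ or returns False. It does not return False if $d\le d_{opt}$.
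\end{lemma}
\begin{proof}
Scale the plane by $2/d$, and find the forked points by checking all quadruples. For each of the $L$ shifts, start with $I=\emptyset$, and apply improving moves until $|I|\ge k$ or no improving move exists. If some shift reaches $|I|\ge k$, return any $k$ points of $I$. Otherwise return False.

Every set produced is a separated subset of $P_a$, so a returned set has the stated spacing before scaling. If $d\le d_{opt}$, then the scaled instance has a set $O$ of $k$ points with spacing at least $2$. By Lemma~\ref{lem:improve}, the search for the shift of Lemma~\ref{lem:shift} does not stop before $|I|\ge k$.

As for the running time, there are $O(1)$ shifts and at most $k$ improvements for each. An improvement is found by trying $n^{O(1)}$ moves, each in polynomial time. Every geometric test compares a scaled distance or coordinate with a rational number. So when the input coordinates and $d^2$ are rational, the tests can be done exactly by squaring.
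\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $\eps>0$ for which Problem~\ref{prob:main} has a deterministic polynomial time $\frac{2}{1+\eps}$-approximation.
\end{theorem}
\begin{proof}
The value $d_{opt}$ is one of the $\binom n2$ distances between points of $P$. Run the algorithm of Lemma~\ref{lem:decider} for each of them, and output the returned set with the largest spacing. The run with $d=d_{opt}$ returns $k$ points with spacing more than $(1+\eps)d_{opt}/2$.
\end{proof}

By Theorems~\ref{thm:hard} and~\ref{thm:main}, if $\mathsf{P\ne NP}$ then the approximation threshold of planar dispersion is at least $\sqrt3$ and strictly less than $2$. Its exact value remains open, as does the situation in higher dimensions. The obstacle there is Lemma~\ref{lem:parts}, which is the only step that relies on a graph being planar. Already in $\mathbb R^3$, long paths of $H$ can connect the neighborhoods of the sites in an arbitrary pattern, so the required partition need not exist.

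\end{document}
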